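\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem*{mthm}{Main Theorem 1}
\newtheorem*{mthm2}{Main Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\tX}{\widetilde{X}}
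\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Rank 2 instanton bundles on threefolds]{Rank 2 Instanton Bundles on\\ Arbitrary Smooth Projective Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth complex projective threefold carries a rank 2 vector bundle with canonical determinant and no cohomology. More precisely, for every polarization $h$ there are $\mu$-stable, orientable $h$-instanton bundles of rank 2 and arbitrarily large charge, both with defect 0 and with defect 1. No assumption is made on the canonical class. The bundles come from double curves on a blow-up of the threefold, and the double structures are supplied by one explicit elliptic curve on $\bP^1\times\bP^1$.
\end{abstract}

\maketitle

\section{Introduction}

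Instanton bundles entered algebraic geometry with the work of Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM}. Up to a twist, a mathematical instanton is a stable rank 2 bundle $\cF$ on $X=\bP^3$ such that
\begin{equation}\label{eq:intro}
\det\cF\simeq\omega_X\qquad\text{and}\qquad \HH^i(\cF)=0\ \text{ for all } i.
\end{equation}
These conditions make sense on any smooth threefold, where they describe the analogue of a non-effective theta characteristic on a curve. Faenzi \cite{Fa} and Kuznetsov \cite{Ku} initiated the study of instantons on Fano threefolds. Antonelli--Malaspina \cite{AM} and Antonelli--Casnati \cite{AC} then defined \emph{$h$-instanton bundles} on arbitrary polarized varieties $(X,h)$. In \cite{AC} they come with a \emph{defect} $\delta\in\{0,1\}$ and a \emph{charge} $k\ge0$, and those with $\delta=k=0$ are the Ulrich bundles.

The first question about this notion is whether such bundles exist, above all in the classical rank 2. The answer is positive on curves and surfaces \cite[Section 6]{AC}. In dimension three it has been obtained one family at a time: for many Fano threefolds \cite{Fa,Ku,ACG,AC}, for scrolls over curves \cite{AM,AC}, and for certain $\bP^1$-bundles over $\bP^2$ by Genc--Jardim \cite{GJ} and Genc--Malaspina \cite{GM}. These threefolds are uniruled, and the constructions typically rely on rational or elliptic curves and on unobstructed deformations. Even on the five ruled Fano threefolds of \cite{GJ}, existence for other polarizations and existence with defect 1 are posed there as Open Problems 2 and 3.

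For other threefolds the available evidence points in the negative direction. The expected dimension of the moduli space of rank 2 bundles with fixed determinant is
$$ -\tfrac12K_X\cdot(4c_2-c_1^2)-3\chi(\cO_X), $$
which tends to $-\infty$ with the charge when $K_X$ is a positive multiple of $h$. A general hypersurface of degree at least 6 in $\bP^4$ has no rank 2 Ulrich bundle \cite{Be}. Some polarized varieties have no Ulrich bundle of any rank \cite{An,Lo}, and for each $k_0$ Genc and Lopez \cite{GL} found polarized threefolds with no instanton bundle of defect 0 and charge at most $k_0$. We show that rank 2 instantons nevertheless always exist.

\begin{mthm}
Let $X$ be a smooth complex projective threefold, and let $\cO_X(h)$ be ample and globally generated. Then $X$ carries rank 2, orientable, $\mu$-stable $h$-instanton bundles with defect $0$ and arbitrarily large charge. In particular, $X$ carries a rank 2 bundle satisfying \eqref{eq:intro}.
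\end{mthm}

The same construction covers the other value of the defect.

\begin{mthm2}
Under the same hypotheses, $X$ carries rank 2, orientable, $\mu$-stable $h$-instanton bundles with defect $1$ and arbitrarily large charge.
\end{mthm2}

Taking direct sums, one gets $\mu$-semistable instanton bundles of every even rank. By \cite{GL}, the least charge in Main Theorem 1 cannot be bounded independently of $(X,h)$.

Since deformations are obstructed, we look for instantons in a \emph{linear} space of extensions. We use Ferrand's doubling of curves \cite{Fe}, which was applied to bundles on Fano threefolds in \cite{CL}. Suppose that a twisted ideal sheaf $\cI_Y(L)$ has no cohomology, and that $Y$ has a double structure on which $L$ is a theta characteristic and to which the Serre construction applies. The resulting bundle then satisfies \eqref{eq:intro}. For a general curve, Riemann--Roch predicts no such double structure. Ours come from the elliptic curve
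$$ 2s^2t^2+2s^2+2t^2-6st-1=0 $$
on $\bP^1\times\bP^1$, whose first infinitesimal neighbourhood carries one unexpected section. After pull-back by maps of large degree, this section can be multiplied by sections of very positive line bundles, and so it absorbs any fixed twist. This is why the canonical class of $X$ plays no role. The curve satisfies a Poncelet condition, like the spectral curves of hyperbolic monopoles \cite{MNS}; closely related cohomology groups appear in \cite{BS}.

The paper is organized as follows. Section \ref{sec:double} explains how double curves on a blow-up yield instantons, and Section \ref{sec:elliptic} studies the elliptic curve. In Section \ref{sec:model} we construct a suitable blow-up of $X$. Section \ref{sec:curves} provides a large family of curves on it which can be doubled and which contribute no cohomology. Section \ref{sec:ideal} provides an ideal sheaf without cohomology. In Section \ref{sec:proof} we prove both theorems and list some open problems.

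We work over $\mathbb{C}$. A sheaf or a complex is \emph{acyclic} if all its cohomology groups vanish. We identify divisors with line bundles, and omit pull-backs when no confusion can arise.

\section{$h$-Instanton bundles and double curves}\label{sec:double}

Fix $(X,h)$ as in the Main Theorems and $\delta\in\{0,1\}$. For orientable bundles of rank 2, Serre duality reduces the conditions of \cite[Definition 1.3 and Theorem 1.4]{AC} to the following; see also \cite[Lemma 2.4]{GJ}.

\begin{definition}
A rank 2 bundle $\cE$ on $X$ is an \emph{orientable $h$-instanton bundle with defect $\delta$} if $\det\cE\simeq\omega_X((4-\delta)h)$ and $\HH^0(\cE(-h))=\HH^1(\cE(-2h))=0$. Its \emph{charge} is $\hh^1(\cE(-h))$.
\end{definition}

Let $\pi:\tX\to X$ be a composition of blow-ups along smooth curves, with fibers of dimension at most 1. Fibers are always taken scheme-theoretically. Put $K=K_{\tX}$.

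\begin{lemma}\label{lem:descent}
Let $\cG$ be a rank 2 bundle on $\tX$ with determinant $K-\delta h$, such that $\HH^1(\cG|_\gamma)=0$ for every fiber $\gamma$ of $\pi$. Then $R\pi_*\cG$ is a rank 2 bundle with determinant $K_X-\delta h$. Moreover, at least one such $\cG$ exists.
\end{lemma}

\begin{proof}
The top direct image commutes with base change, so the condition on the fibers is equivalent to $R^1\pi_*\cG=0$. Set $\cF=\pi_*\cG$. Grothendieck duality gives
$$R\mathcal{H}om(\cF,\omega_X(-\delta h))\simeq R\pi_*\big(\cG^\vee(K-\delta h)\big)\simeq\cF,$$
so $\cF$ is locally free. Its determinant can be computed outside codimension 2.

For existence, start from $\cO_X\oplus\omega_X(-\delta h)$ and treat one blow-up $\rho$ at a time. Let $E$ be its exceptional divisor and $\cG$ the bundle already constructed. Choose a quotient line bundle $\mathcal{Q}$ of the restriction of $\cG$ to the center, and set $\cG'=\ker(\rho^*\cG\to\rho^*\mathcal{Q})(E)$. Then $\det\cG'=\rho^*\det\cG+E$, and $\cG'/\rho^*\cG$ is a line bundle on $E$ of degree $-1$ on the fibers. Hence $R\rho_*\cG'=\cG$.
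\end{proof}

Given a line bundle $L$ on $\tX$, we set
$$ L'=K-\delta h-L,\qquad G=L'-L. $$
Let $Y\subset\tX$ be a locally complete intersection curve, with normal bundle $\cN_Y$. We consider the finite-dimensional spaces
\begin{align*}
P(Y)&=\{v\in\HH^2_Y(\tX,G)\mid\cI_Y^2\,v=0\}=\HH^0\big(\mathcal{E}xt^2(\cO_{\tX}/\cI_Y^2,G)\big),\\
V(Y)&=\{\xi\in\HH^1(\tX\setminus Y,G)\mid\text{the image of $\xi$ in $\HH^2_Y(\tX,G)$ lies in $P(Y)$}\}.
\end{align*}
The image of $\xi$ in $P(Y)$ is its \emph{polar part}. Note that $V(Y)\subseteq V(Y\sqcup Y')$. The exact sequence
\begin{equation}\label{eq:symbol}
0\to\det\cN_Y\otimes G\to\mathcal{E}xt^2(\cO_{\tX}/\cI_Y^2,G)\to\cN_Y\otimes\det\cN_Y\otimes G\to0
\end{equation}
assigns to each $v\in P(Y)$ a section of the last term, called its \emph{symbol}. If locally $\cI_Y=(f_1,f_2)$, then $v$ can be written as $a_1/(f_1^2f_2)+a_2/(f_1f_2^2)$, and its symbol is $(a_1,a_2)|_Y$.

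\begin{lemma}\label{lem:ferrand}
Suppose that the polar part $v$ of $\xi\in V(Y)$ has nowhere vanishing symbol. Then $\xi$ defines a rank 2 bundle
\begin{equation}\label{eq:serre}
0\to\cO_{\tX}(L')\to\cG_\xi\to\cI_W(L)\to0,
\end{equation}
where $W$ is the double structure on $Y$ with local ideal $\cI_Y^2+(a_2f_1-a_1f_2)$. If $\cI_Y(L)$ is acyclic, then $\HH^i(\cG_\xi)\simeq\HH^{3-i}(\cI_Y(L+\delta h))^*$ for all $i$.
\end{lemma}

\begin{proof}
After a change of local generators, $v$ is a unit multiple of $1/(f_1^2f_2)$. Its annihilator is $\cI_W=(f_1^2,f_2)$, and $v$ generates $\mathcal{E}xt^2(\cO_W,G)$. Thus $\xi$ lies in $\Ext^1(\cI_W,G)$, and the corresponding extension is locally free by Serre's criterion.

Multiplication by $v$ identifies $(\cI_Y/\cI_W)(L)$ with $\omega_Y(-L-\delta h)$. We obtain morphisms
$$\omega_Y(-L-\delta h)[-1]\longrightarrow\cI_W(L)\stackrel{\xi}{\longrightarrow}\cO_{\tX}(L')[1].$$
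Since $Y$ has codimension 2, the composition is determined by its local $\mathcal{E}xt^2$ class. By construction it is, up to sign, the Serre dual of the restriction $\cO_{\tX}(L+\delta h)\to\cO_Y(L+\delta h)$. If $\cI_Y(L)$ is acyclic, the first morphism is an isomorphism on cohomology, and the claim follows by taking cones.
\end{proof}

\section{An elliptic curve on $\bP^1\times\bP^1$}\label{sec:elliptic}

Let $Q=\bP^1\times\bP^1$, with affine coordinates $(s,t)$ and with the action of $\bG=SL_2\times SL_2$. Let $\Sigma\in|\cO_Q(2,2)|$ be the curve defined by
$$ F=(2s^2-1)-6s\,t+(2s^2+2)\,t^2. $$

\begin{lemma}\label{lem:elliptic}
The curve $\Sigma$ is smooth of genus 1, and the following hold.
\begin{enumerate}
\item $\cO_\Sigma(-2,2)$ is acyclic.
\item There is a class $\varepsilon\in\HH^1_\Sigma(\cO_Q(2,-6))$ which is locally a unit divided by $F$.
\item There is a class $\psi\in\HH^1_\Sigma(\cO_Q(1,-7))$, locally of the form $a/F^2$ where $a|_\Sigma$ has finitely many zeros, whose image in $\HH^1(\cO_Q(1,-7))$ is not zero.
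\end{enumerate}
\end{lemma}

\begin{proof}
The discriminant of $F$ in $t$ is $-4(4s^2+1)(s^2-2)$. It has four distinct roots, so $\Sigma$ is smooth. The map $F:\HH^1(\cO_Q(-4,0))\to\HH^1(\cO_Q(-2,2))$ is given by the $3\times3$ coefficient matrix of $F$, whose determinant is $\pm36$. This proves (1).

For $a\ge0$, the space $\HH^1(\cO_Q(a,-b))$ has the \v{C}ech basis $s^it^{-j}$ with $0\le i\le a$ and $0<j<b$. The product of $F$ with
$$ -8s\,t^{-1}+(2-2s^2)\,t^{-2}+2s\,t^{-3}+(2s^2+1)\,t^{-4}+4s\,t^{-5}\in\HH^1(\cO_Q(2,-6)) $$
has no terms in $t^{-1},t^{-2},t^{-3}$, so it vanishes in $\HH^1(\cO_Q(4,-4))$. Hence $\cO_\Sigma(4,-4)$ has a nonzero section. Its degree is 0, so this section vanishes nowhere, which proves (2).

Finally, we have
$$F^2=(2s^2-1)^2-12s(2s^2-1)t+(8s^4+40s^2-4)t^2-24s(s^2+1)t^3+4(s^2+1)^2t^4.$$
Multiply it by
$$ 4t^{-1}+t^{-3}+s\,t^{-4}-2s\,t^{-6}\in\HH^1(\cO_Q(1,-7)). $$
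The coefficients of $t^{-1}$ and $t^{-2}$ in the product are
\begin{gather*}
4(2s^2-1)^2+(8s^4+40s^2-4)-24s^2(s^2+1)=0,\\
-12s(2s^2-1)+s(8s^4+40s^2-4)-8s(s^2+1)^2=0.
\end{gather*}
So the product vanishes in $\HH^1(\cO_Q(5,-3))$, and our class comes from a nonzero section $a$ of $\cO_{2\Sigma}(5,-3)$. Since $\cO_\Sigma(3,-5)$ has negative degree, $a|_\Sigma\neq0$. This proves (3).
\end{proof}

For $m\ge1$, let $\Sigma_m$, $\varepsilon_m$ and $\psi_m$ be the pull-backs of $\Sigma$, $\varepsilon$ and $\psi$ by the map $\nu(s,t)=(s^m,t^m)$. No component of $\Sigma_m$ is rational. The image of $\psi_m$ in $\HH^1(\cO_Q(m,-7m))$ is nonzero, and this space is an irreducible $\bG$-module. Therefore
\begin{equation}\label{eq:span}
\text{general translates of $\psi_m$ span $\HH^1(\cO_Q(m,-7m))$.}
\end{equation}

\begin{lemma}\label{lem:translate}
Let $\cV\in D^b(Q)$ be such that $\cV\otimes^L\cO_\ell$ is acyclic for a general line $\ell$ in each ruling. Then $\cV\otimes^L\cO_{g\Sigma_m}(-m,3m)$ is acyclic for general $g\in\bG$.
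\end{lemma}

\begin{proof}
Set $\cT=\cO_{\Sigma_m}(-m-1,3m-1)$. It is acyclic, because $\nu_*\cT\simeq\cO_\Sigma(-2,2)^{\oplus m^2}$. Let $p:Q\to\bP^1$ be the second projection, and set $\cA=p_*\cT$ and $\cA'=p_*(\cT(-1,0))$. Then $\cA$ is a sum of copies of $\cO_{\bP^1}(-1)$. The homogeneous coordinates $s_0,s_1$ of the first factor induce injections $\alpha_0,\alpha_1:\cA'\to\cA$. For $\lambda\in\mathbb{C}$, let $\cT_\lambda$ be the cokernel of the injective map
$$ s_1\alpha_0-\lambda s_0\alpha_1:\ (p^*\cA')(-1,0)\longrightarrow p^*\cA. $$
The resolution of the diagonal of $\bP^1$ gives $\cT_1\simeq\cT$, so $\cT_\lambda$ is a translate of $\cT$ for $\lambda\ne0$. On the other hand, $\cT_0$ is an extension of $p^*\cA|_{s_1=0}$ by $p^*(\cA/\alpha_0\cA')(-1,0)$. Thus $\cT_0(1,1)$ is an iterated extension of structure sheaves of lines, and the tensor product of $\cV$ with a general translate of it is acyclic. We conclude by semicontinuity.
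\end{proof}

\section{A birational model of $X$}\label{sec:model}

We first enlarge the Picard group. Blow up a smooth curve in $X$, and then a smooth curve $c_0$ which meets the first exceptional divisor transversally at exactly one point. Call the result $X_0$. Given a very ample divisor $H$ on $X_0$, a \emph{curve section} is a one-dimensional intersection of two members of $|H|$. We write $d=H^3$, and $g_H$ for the arithmetic genus of curve sections.

\begin{lemma}\label{lem:H}
There is a divisor $H$ on $X_0$, which is a sum of ten very ample divisors, such that:
\begin{enumerate}
\item some divisor on $X_0$ has degree 1 on curve sections;
\item $14d>11(g_H+2)$;
\item a curve section whose only singularity is one node is irreducible;
\item some line bundle $\theta$ on $X_0$ is acyclic on a general curve section.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E'$ and $E$ be the total transforms of the first and second exceptional divisors, so that $E^2E'=-1$. The divisor $A=h-(h\cdot c_0)E'$ is numerically trivial on $E$. Since $h^2A\neq0$, there is a very ample $H_1$ with $R:=H_1^2A\ne0$. Take $H=kH_1+E$, with $k$ large and divisible by $R$. Then $H^2A=k^2R$ and $H^2E'\equiv-1\pmod k$ are coprime, which gives (1). Item (2) holds because $g_H=d+O(k^2)$.

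A curve section with one node is connected and lies on a smooth member of $|H|$. If it were $\Gamma'+\Gamma''$, we would have $\Gamma'\Gamma''=1$, while $\Gamma'^2=H\Gamma'-1\geq2$ and $\Gamma''^2\ge2$. This contradicts the Hodge index theorem and proves (3).

For (4), choose a numerically nontrivial divisor $\Delta$ with $\Delta H^2=0$. It remains numerically nontrivial on a general $T\in|H|$, and $\Pic^0(T)=\Pic^0(X_0)$. Let $J$ be the Jacobian of the generic member of a Lefschetz pencil of curve sections on $T$. Let $J'\subseteq J$ be the identity component of the Zariski closure of the group generated by $\Delta$ and $\Pic^0(T)$. It is defined over $\mathbb{C}(\bP^1)$. Monodromy acts irreducibly on the vanishing cohomology \cite[Chapter 3]{Vo}, so $J'=J$ or $J'=\Pic^0(T)$.

Suppose that $J'=\Pic^0(T)$. Maps $\bP^1\to\Pic^0(T)$ are constant, so $l\Delta-\eta$ is trivial on the generic member for some $l>0$ and $\eta\in\Pic^0(T)$. By (3), its pull-back to the total space of the pencil is a multiple of the fiber. Intersecting with an exceptional curve shows that this multiple is zero, a contradiction. Hence $J'=J$. By (1) there is a divisor of degree $g_H-1$ on curve sections. Adding a suitable element of $\mathbb{Z}\Delta+\Pic^0(X_0)$ moves it off the theta divisor.
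\end{proof}

For $i=1,2$, let $X_i'\subset X_0\times\bP^1$ be a general divisor of type $\cO(H)\boxtimes\cO(1)$. It is the blow-up of the base curve of a pencil, and we write $x_i$ for the pull-back of $\cO_{\bP^1}(1)$. Next, let $X_i''\subset X_0\times Q$ be cut out on $X_i'\times\bP^1$ by a general divisor of type $\cO(H)\boxtimes\cO_Q(4,1)$. It is the blow-up of the base curve of a pencil in $|H+4x_i|$ on $X_i'$. If $E_i$ is the new exceptional divisor, the pull-back of $\cO_Q(0,1)$ is
\begin{equation}\label{eq:y}
y_i=H+4x_i-E_i.
\end{equation}
The centers for $i=1$ and $i=2$ lie over disjoint subsets of $X_0$. Hence $\tX=X_1''\times_{X_0}X_2''$ is smooth, and comes with morphisms
$$\pi:\tX\to X,\qquad\varphi_1,\varphi_2:\tX\to Q.$$
We set $D_i=3y_i-x_i=\varphi_i^*\cO_Q(-1,3)$.

The morphism $\pi$ is as in Section \ref{sec:double}, and outside a finite subset of $X$ it is the blow-up of a smooth curve. We call the one-dimensional fibers over this finite set \emph{special}, and the other ones \emph{ordinary}. An ordinary fiber $\gamma$ is a smooth rational curve with $K\gamma=-1$. It is either a fiber of $E_i$ or disjoint from $E_i$, so \eqref{eq:y} gives
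\begin{equation}\label{eq:ordinary}
y_i\gamma\ge4x_i\gamma,\qquad\text{and}\qquad y_i\gamma=0\ \Longrightarrow\ H\gamma=0.
\end{equation}
A general fiber of $\varphi_1$ is a curve section which misses the centers of index 2, and symmetrically. Therefore
\begin{equation}\label{eq:degrees}
x_1y_1x_2=x_2y_2x_1=d,\qquad x_1y_1y_2=x_2y_2y_1=5d.
\end{equation}

\begin{lemma}\label{lem:model}
For general choices, the following hold.
\begin{enumerate}
\item $(\varphi_1,\varphi_2):\tX\to Q\times Q$ is finite, and each $\varphi_i$ is flat.
\item All but finitely many fibers of $\varphi_1$ are of the form $\Gamma_0$ or $\Gamma_0\cup R$. Here $\Gamma_0$ maps isomorphically onto an integral curve section, while $R\simeq\bP^1$ is contracted in $X_0$, meets $\Gamma_0$ in one node, and satisfies $D_2R\le11$.
\item $D_1$ and $D_2$ are $\pi$-nef, $D_1+D_2$ is $\pi$-ample, and $D_2$ is $\varphi_1$-ample.
\end{enumerate}
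\end{lemma}

\begin{proof}
We count dimensions of incidence varieties; the conditions involved are independent by the choice of $H$.

The fiber over a point of $Q\times Q$ is cut out in $X_0$ by four sections of $H$. No fiber contains five points, because $4+15<20$. Requiring two sections of $H$ to meet non-transversally at $j\le3$ unspecified points is a condition of codimension $j$, and a singularity worse than a node has codimension at least 2. So all fibers of $X_i''\to Q$ are curve sections, and all but finitely many have at most one node and no other singularity.

Similarly, the image in $X_0$ of the centers of index 2 meets every fiber of $X_1''\to Q$ in a finite set. With finitely many exceptions, the intersection has length at most 1, at a point which is smooth on both curves. This proves (1) and (2), since $(x_2R,y_2R)$ is $(1,4)$ or $(0,1)$.

Let $c$ be an irreducible curve contracted by $\pi$ or by $\varphi_1$. If $x_2c=0$, then $D_2c=3y_2c$. Assume that $x_2c>0$. The images of such curves in $X_2'$ form families of dimension at most 2, whose singular points sweep out a set of dimension at most 1. The general base curve in $X_2'$ avoids these singular points. It meets each curve in length at most 2, because $2+3<6$. By \eqref{eq:y}, $y_2c\ge4x_2c-2$, so $D_2c>0$. Thus $D_2c>0$ unless $\varphi_2(c)$ is a point. The same argument applies with the indices exchanged, and (3) follows from (1).
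\end{proof}

\begin{proposition}\label{prop:M}
There is a line bundle $M$ on $\tX$ such that:
\begin{enumerate}
\item $M$ is acyclic on $\varphi_1^{-1}(\ell_1)\cap\varphi_2^{-1}(\ell_2)$ for general lines $\ell_1,\ell_2\subset Q$, for each of the four choices of rulings;
\item $K-\delta h-2M$ is $\varphi_2$-relatively globally generated.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $M_1=\theta+(H-x_1-y_1)+4x_2$ satisfies (1). The curve $c=\varphi_1^{-1}(\ell_1)\cap\varphi_2^{-1}(\ell_2)$ maps isomorphically onto a curve $S_1\cap S_2$ in $X_1'\times_{X_0}X_2'$, where $S_i$ is a member of $|x_i|$ or of $|H+4x_i|$. In the first case $c$ misses $E_i$. By \eqref{eq:y}, we can therefore write $M_1|_c=\theta\otimes\mathcal{S}_1\otimes\mathcal{S}_2$. Here $\mathcal{S}_i=\cO_{S_i}$ if $S_i\in|x_i|$, and otherwise
$$\mathcal{S}_1=\cO_{S_1}(H-x_1),\qquad\mathcal{S}_2=\cO_{S_2}(4x_2).$$
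In the latter case, specialize $S_i$ to the union of a general $T_i\in|H|$ and four general members $S_{ij}$ of $|x_i|$. We get exact sequences
$$0\to\bigoplus_j\cO_{S_{1j}}\to\mathcal{S}_1\to\cO_{T_1}(H-x_1)\to0,\qquad 0\to\cO_{T_2}\to\mathcal{S}_2\to\bigoplus_j\cO_{S_{2j}}\to0.$$
The class $H-x_1$ is that of the exceptional divisor of $X_1'\to X_0$, which misses $T_1\cap T_2$ and $T_1\cap S_{2j}$. So in all four cases $M_1|_c$ specializes to an iterated extension of restrictions of $\theta$ to general curve sections. By semicontinuity it is acyclic.

Fix one smooth connected curve $c$ of each of the four types on which $M_1$ is acyclic. By \eqref{eq:degrees}, the divisor $U=(5x_1+y_1)-(5x_2+y_2)$ has degree 0 on each of them. The product of their Jacobians is a compact group, so $jU$ is as close to the identity as we wish for arbitrarily large $j$. Hence $M=M_1-jU$ satisfies (1) for infinitely many $j>0$. Since $U$ is $\varphi_2$-ample by Lemma \ref{lem:model}(1), item (2) holds when $j$ is large.
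\end{proof}

From now on we set
$$ M'=M+nD_2,\qquad L=M'+mD_1,\qquad\text{with } m\gg n\gg0, $$
where $n$ is fixed first. With $L'$ and $G$ as in Section \ref{sec:double}, we have
$$G=G_0\otimes\varphi_1^*\cO_Q(2m,-6m),\qquad G_0=K-\delta h-2M'.$$

\begin{definition}
A locally complete intersection curve $Y\subset\tX$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $Y$ misses the special fibers and meets the exceptional locus of $\pi$ in a finite set;
\item[(A2)] $Y\cap\gamma$ has length at most $L\gamma$ for every ordinary fiber $\gamma$;
\item[(A3)] the symbols of the elements of $P(Y)$ have no common zero, and they generate $\cN_Y\otimes\det\cN_Y\otimes G$ outside a finite set disjoint from the exceptional locus.
\end{enumerate}
\end{definition}

A union of admissible curves with disjoint images in $X$ is admissible.

\section{A family of acyclic curves}\label{sec:curves}

For $g=(g_1,g_2)\in\bG^2$, set
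$$ B_{g_2}=\varphi_2^{-1}(g_2\Sigma_n),\qquad C_g=\varphi_1^{-1}(g_1\Sigma_m)\cap B_{g_2}. $$
The group $\bG^2$ acts transitively on $Q\times Q$. So a general $C_g$ is a complete intersection curve which misses any given curve and meets any given surface in a finite set.

A general $B_{g_2}$ is finite over $Q$ via $\varphi_1$. Indeed, the components of $\Sigma_n$ are not rational, so their $\bG$-orbits have dimension 6, whereas the images under $\varphi_2$ of components of fibers of $\varphi_1$ are curves depending on at most 2 parameters.

\begin{proposition}\label{prop:layers}
For general $g$, the curve $C=C_g$ is admissible and $\cO_C(L)$ is acyclic.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:M}(1), we can apply Lemma \ref{lem:translate} to $R\varphi_{2*}(M\otimes\varphi_1^*\cO_{\ell_1})$. It follows that $\cO_{B_{g_2}}(M')\otimes\varphi_1^*\cO_{\ell_1}$ is acyclic for general $g_2$ and general $\ell_1$ in either ruling. A second application, to $R\varphi_{1*}\cO_{B_{g_2}}(M')$, shows that $\cO_C(L)$ is acyclic.

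Condition (A1) is clear. Let $\gamma$ be an ordinary fiber. If $y_1\gamma>0$, then $\varphi_1(\gamma)$ is a rational curve, so it is not contained in $g_1\Sigma_m$. The length of $C\cap\gamma$ is then at most $2m(x_1+y_1)\gamma$, and by \eqref{eq:ordinary}
$$L\gamma-2m(x_1+y_1)\gamma=M'\gamma+m(y_1-3x_1)\gamma\ge M'\gamma+m\ge0.$$
If $y_1\gamma=0$, then $x_1\gamma=0$ and $y_2\gamma>0$, and the same argument applies to $\varphi_2$ and $n$. This proves (A2).

For (A3), write $B=B_{g_2}$, and let $f_1,f_2$ be local equations of $\varphi_1^{-1}(g_1\Sigma_m)$ and $B$. A section $\sigma_1$ of $\cO_B(G_0+B+m(x_1+y_1))$ gives a class $\sigma_1\cdot\varphi_1^*(g_1\psi_m)$ in $\HH^1_C(\cO_B(G+B))$. Let $v_1\in\HH^2_C(G)$ be its coboundary. A section $\sigma_2$ of $\cO_{\tX}(K-\delta h-2M+n(x_2+y_2))$ gives a class
$$v_2=\sigma_2\cdot\varphi_1^*(g_1\varepsilon_m)\cdot\varphi_2^*(g_2\psi_n)\in\HH^2_C(G).$$
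Up to units, these classes are locally
$$v_1=\frac{\sigma_1a_1}{f_1^2f_2},\qquad v_2=\frac{\sigma_2a_2}{f_1f_2^2},$$
where $a_1,a_2$ are the pull-backs of the numerator in Lemma \ref{lem:elliptic}(3). So they lie in $P(C)$, with symbols $(\sigma_1a_1,0)$ and $(0,\sigma_2a_2)$.

The sections $\sigma_2$ have no common zero for $n\gg0$, by Proposition \ref{prop:M}(2). The sections $\sigma_1$ have none for $m\gg0$, uniformly for $g_2$ in a dense open set, because $\varphi_1|_B$ is finite. Finally, the zeros of $a_i$ on $C$ lie on finitely many general fibers of $\varphi_i$. For general $g$, these two sets of zeros are finite, and they are disjoint from each other and from the exceptional locus.
\end{proof}

The next result will remove all obstructions to the Serre construction.

\begin{proposition}\label{prop:span}
For $m\gg0$ the following holds. Let $\gamma$ be a fiber of $\pi$ or the empty set, and let $\mathcal{U}\subseteq\bG^2$ be a dense open set parametrizing curves $C_g$ disjoint from $\gamma$. Then the images of the maps
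$$P(C_g)\subseteq\HH^2_{C_g}(\cI_\gamma\otimes G)\longrightarrow\HH^2(\tX,\cI_\gamma\otimes G),\qquad g\in\mathcal{U},$$
span $\HH^2(\tX,\cI_\gamma\otimes G)$.
\end{proposition}

\begin{proof}
Set $\cF=\cI_\gamma\otimes G_0$. These sheaves form a bounded family which does not depend on $m$. Each surface $B=B_{g_2}$ gives a connecting map
$$\cB:=\varphi_{1*}(\cF(B)|_B)\longrightarrow\mathcal{R}:=R^1\varphi_{1*}\cF.$$
As $B$ is $\varphi_1$-ample, there is $k_0$ such that $R^1\varphi_{1*}\cF(k_0B)=0$ for all $\gamma$. So $k_0$ such maps are jointly surjective over the open subset of $Q$ above which the corresponding surfaces are pairwise disjoint. For general surfaces, this open set contains any given point. Since $\dim Q=2$, we obtain a surjection $\bigoplus\cB_j\to\mathcal{R}$ from $3k_0$ general surfaces $B_j$.

Choose $k$ such that all $\cB_j(k,k)$ are globally generated, and consider
$$0\to\cK\to\bigoplus_j\HH^0(\cB_j(k,k))\otimes\cO_Q(-k,-k)\to\mathcal{R}\to0.$$
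We can stratify the space of choices $(\gamma,B_1,\dots,B_{3k_0})$ so that these constructions commute with base change. Hence $k$ can be chosen uniformly, and there is a uniform $k'$ such that $\cK(k',k')$ and $(\varphi_{1*}\cF)(k',k')$ are globally generated. Take $m\ge\max(k,k')$. Since $\HH^2(\cO_Q(a,b))=0$ for $a\ge0$, the twists of $\cK$ and $\varphi_{1*}\cF$ by $\cO_Q(2m,-6m)$ have no $\HH^2$. This gives a surjection
$$\bigoplus_j\HH^0(\cB_j(k,k))\otimes\HH^1(\cO_Q(2m-k,-6m-k))\to\HH^1(\mathcal{R}(2m,-6m))=\HH^2(\cI_\gamma\otimes G).$$
The multiplication map
$$\HH^0(\cO_Q(m-k,m-k))\otimes\HH^1(\cO_Q(m,-7m))\to\HH^1(\cO_Q(2m-k,-6m-k))$$
is also surjective. By \eqref{eq:span}, $\HH^2(\cI_\gamma\otimes G)$ is therefore spanned by the coboundaries of the classes $\sigma_1\cdot\varphi_1^*(g_1\psi_m)$, with $\sigma_1\in\HH^0(\cB_j(m,m))$ and $g_1$ general. As $B_j$ and $g_1$ are general, the corresponding $g$ lie in $\mathcal{U}$. These coboundaries are the images of classes of the form $v_1\in P(C_g)$.
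\end{proof}

\section{An acyclic ideal sheaf}\label{sec:ideal}

The line bundle $L$ has cohomology, and the curves $C_g$ do not change it. In this section we remove it.

\begin{proposition}\label{prop:Z}
For $n\gg0$, there are arbitrarily large $m$ for which $\tX$ contains an admissible curve $Z$ with $\cI_Z(L)$ acyclic.
\end{proposition}

Write $\varphi_1=(x,y)$ with $x,y:\tX\to\bP^1$, and $S_c=y^{-1}(c)$. We only use values of $c$ in a dense open set over which $S_c$ is smooth and all fibers of $x|_{S_c}$ are as in Lemma \ref{lem:model}(2).

By Lemma \ref{lem:model}(3), $\cV=R\varphi_{1*}M'$ is a vector bundle on $Q$ for $n\gg0$. By \eqref{eq:degrees} its rank is $r=14dn+O(1)$. Choose an integer $p\not\equiv1\pmod3$ with
$$\frac{r-1}{g_H+2}<p<\frac{r-1}{g_H+1}.$$
By Lemma \ref{lem:H}(1) we can fix, independently of $n$, two line bundles on $X_0$ of degrees $2g_H$ and $2g_H+1$ on curve sections. On the fibers under consideration they are globally generated and nonspecial. Let $N_1,\dots,N_p$ be a list of copies of these two bundles, both occurring, whose Euler characteristics $\chi_j\in\{g_H+1,g_H+2\}$ on the fibers satisfy $\sum\chi_j=r-1$.

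\begin{lemma}\label{lem:corank}
Let $\Gamma$ be a fiber as in Lemma \ref{lem:model}(2). For $f=(f_j)\in\bigoplus_j\HH^0(\Gamma,N_j)$, let $\kappa(f)$ be the codimension of $\sum_jf_j\HH^0(\Gamma,M'-N_j)$ in $\HH^0(\Gamma,M')$. Then, for each $l$, the nonzero $f$ with $\kappa(f)=l$ form a set of codimension at least $l$.
\end{lemma}

\begin{proof}
If the $f_j$ have no common zero, then $\kappa(f)=0$. This follows from their Koszul complex, because $\HH^1(\Gamma,M'-N_i-N_j)=0$. The tuples with a common zero have codimension at least $p-1$. If $f\ne0$, then some $f_j$ is nonzero on the integral curve $\Gamma_0$, and this section alone gives
$$\kappa(f)\le\deg N_j+M'R\le11n+O(1),$$
where the term $M'R$ is absent if $\Gamma=\Gamma_0$. By Lemma \ref{lem:H}(2), this is at most $p-1$ for $n\gg0$.
\end{proof}

Let $\cV_c=x_*(M'|_{S_c})$. A section of $M'-N_j+ex_1$ on $S_c$ induces a map of vector bundles $x_*(N_j|_{S_c})(-e)\to\cV_c$ on $\bP^1$. There is $e_0$, independent of $c$, such that for $e\ge e_0$ these sections form very ample linear systems of constant dimension, and restrict onto $\HH^0(\Gamma,M'-N_j)$ for every fiber $\Gamma\subset S_c$.

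\begin{lemma}\label{lem:block}
Let $\cW$ be a bundle of rank $T(r-1)+1$ on $\bP^1$, with maps $\partial_i:\cV_{c_i}\to\cW$ for $1\le i\le T$. Assume that, for each nonempty set $I$ of indices, $\bigoplus_{i\in I}\cV_{c_i}\to\cW$ has rank at least $|I|(r-1)+1$ at every point. If $e_{ij}\ge e_0$, then general sections $s_{ij}\in\HH^0(S_{c_i},M'-N_j+e_{ij}x_1)$ define a subbundle
$$\bigoplus_{i,j}x_*(N_j|_{S_{c_i}})(-e_{ij})\hookrightarrow\cW.$$
For every large $m$, one can choose $e_0\le e_{ij}\le m/4$ so that the quotient is $\cO_{\bP^1}(m-1)$.
\end{lemma}

\begin{proof}
Fix a point of $\bP^1$. A nonzero vector in the fiber of the source is a tuple $(f^1,\dots,f^T)$, with each $f^i$ as in Lemma \ref{lem:corank}. Fix $I=\{i\mid f^i\ne0\}$ and $l=\sum_{i\in I}\kappa(f^i)$. Up to scaling, such tuples depend on at most $|I|(r-1)-l-1$ parameters. Requiring one of them to map to zero imposes at least $|I|(r-1)+1-l$ linear conditions on the $s_{ij}$. So injectivity at the given point fails in codimension at least 2, and general sections give injectivity at every point.

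The quotient is a line bundle of degree $\mathrm{const}+\sum e_{ij}\chi_j$. As $g_H+1$ and $g_H+2$ are coprime, this equals $m-1$ for suitable $e_{ij}=m/(T(r-1))+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
Choose $k$ such that $\cV(0,k)$ has no $\HH^1$ on any line $\ell=\{q\}\times\bP^1$. Define $T$ by $\hh^0(\cV(0,k)|_\ell)=T-1$. For a bundle on a line, each negative twist lowers $\hh^0$ until it vanishes. Hence
\begin{equation}\label{eq:drop}
\hh^0(\cV(0,k-j)|_\ell)\le\max(T-1-j,0)\qquad\text{for }j\ge0.
\end{equation}
Set $b_0=T-k$. For $b\ge b_0$ we get $Rx_*(M'-by_1)=\cW_b[-1]$, with $\cW_b$ a vector bundle. The sequence
$$0\to\cO_{\tX}(M'-by_1)\to\cO_{\tX}(M'-(b-1)y_1)\to\cO_{S_c}(M')\to0$$
yields a connecting map $\partial_c:\cV_c\to\cW_b$, well defined up to a scalar.

For $u\ge0$, put $b=b_0+u$ and $w=(T+u)p$. Then $w-b=Tp-b_0+u(p-1)$. Since $p\not\equiv1\pmod 3$, we have $w-b=3m$ for arbitrarily large $u$ and $m$. We consider maps
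$$\Theta=\sum_{\alpha=1}^w\partial_{c_\alpha}\circ s_\alpha:\ \bigoplus_\alpha x_*(N_\alpha|_{S_{c_\alpha}})(-e_\alpha)\longrightarrow\cW_b,$$
where $(N_\alpha)$ consists of $T+u$ copies of the list $N_1,\dots,N_p$, and $s_\alpha$ is a section of $M'-N_\alpha+e_\alpha x_1$ on $S_{c_\alpha}$. We claim that, for suitable $e_0\le e_\alpha\le m/4$ and general $(c_\alpha,s_\alpha)$, the map $\Theta$ is the inclusion of a subbundle with quotient $\cO_{\bP^1}(m-1)^{\oplus(u+1)}$.

This is an open condition on an irreducible parameter space, and $\Theta$ is also defined when some $c_\alpha$ coincide. So we may use a single point for each copy of the list, say the distinct points $c_1,\dots,c_T,c_1',\dots,c_u'$. There is an exact sequence
$$0\to\bigoplus_{i=1}^u\cV_{c_i'}\to\cW_b\to\cW_{b_0}\to0.$$
Its first map is given by the $\partial_{c_i'}$, and its second map commutes with the $\partial_{c_i}$ up to nonzero scalars. Lemma \ref{lem:block} applies to the identity of each $\cV_{c_i'}$, with a lower bound for $m$ which is independent of $i$ and $u$. It also applies to the maps $\partial_{c_1},\dots,\partial_{c_T}$ into $\cW_{b_0}$. Indeed, $\cW_{b_0}$ has rank $Tr-(T-1)$. The kernel of $\bigoplus_{i\in I}\cV_{c_i}\to\cW_{b_0}$ at $q$ is $\HH^0(\cV(0,|I|-b_0)|_\ell)$, which has dimension at most $|I|-1$ by \eqref{eq:drop}. For these choices $\Theta$ is injective on fibers, and its cokernel is an extension of $u+1$ copies of $\cO_{\bP^1}(m-1)$. This proves the claim.

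Now take general $(c_\alpha,s_\alpha)$. The $c_\alpha$ are distinct, so the curves $Z_\alpha=\{s_\alpha=0\}\subset S_{c_\alpha}$ are smooth and disjoint. Let $Z$ be their union. As $3m-w=-b$, we have
$$0\to\cO_{\tX}(M'-by_1)\to\cI_Z(M'+3my_1)\to\bigoplus_\alpha\cO_{S_{c_\alpha}}(N_\alpha-e_\alpha x_1)\to0.$$
The connecting map for $Rx_*$ is $\Theta$, up to rescaling the summands. Since $L=M'+3my_1-mx_1$, we conclude that
$$Rx_*\cI_Z(L)\simeq\cO_{\bP^1}(-1)^{\oplus(u+1)}[-1].$$
Thus $\cI_Z(L)$ is acyclic.

It remains to check that $Z$ is admissible. By generality, (A1) holds and no fiber of $\pi$ meets two of the $Z_\alpha$. Let $\gamma$ be an ordinary fiber meeting $Z_\alpha$. If $y_1\gamma>0$, the intersection has length at most $y_1\gamma\le L\gamma$. Otherwise $\gamma\subset S_{c_\alpha}$, and \eqref{eq:ordinary} gives $x_1\gamma=N_\alpha\gamma=0$, so the length is $M'\gamma=L\gamma$. This is (A2).

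Let $d'=r+g_H-1$ be the degree of $M'$ on a fiber $\Gamma$ of $\varphi_1$. Then
$$(2L+\delta h)Z_\alpha\le\frac m4(2d'+h\Gamma)-2m(d'-2g_H-1)+O(1),$$
which tends to $-\infty$ with $m$ because $d'$ is large. Hence $\det\cN_{Z_\alpha}\otimes G=\omega_{Z_\alpha}(-2L-\delta h)$ has degree at least twice the genus of $Z_\alpha$. The bundle $\cN_{Z_\alpha}$ is an extension of $\cO_{Z_\alpha}$ by a line bundle of positive degree. So the first term of \eqref{eq:symbol} has no $\HH^1$, and the last term is globally generated. This gives (A3).
\end{proof}

\section{Rank 2 $h$-instanton bundles on $X$}\label{sec:proof}

We now prove Main Theorems 1 and 2 together. Set $\mu_0=\min(\frac12(K_X-\delta h)h^2,\,-h^3)$. Since $D_1h^2=14Hh^2>0$, we can choose $n$ and $m$ so that Propositions \ref{prop:layers}, \ref{prop:span} and \ref{prop:Z} hold and
\begin{equation}\label{eq:slope}
(K-L+h)h^2<\mu_0.
\end{equation}

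\begin{proof}[Proof of the Main Theorems]
\emph{Step 1: the curve.} We start from $Z$ and add finitely many general curves $C_g$. Each of them is chosen to miss the fibers of $\pi$ through the previous curves. The resulting curve $Y$ is always admissible, and $\cI_Y(L)$ is acyclic by Propositions \ref{prop:layers} and \ref{prop:Z}.

Let $\gamma$ be a one-dimensional fiber or the empty set. By Proposition \ref{prop:span}, at any stage we can add, one curve at a time, a union $Y_\gamma$ of curves $C_g$ which misses $\gamma$ and for which $P(Y_\gamma)\to\HH^2(\cI_\gamma\otimes G)$ is surjective. The exact sequence
\begin{equation}\label{eq:MV}
V(Y_\gamma)\to P(Y_\gamma)\oplus\HH^1(G|_\gamma)\to\HH^2(\cI_\gamma\otimes G)
\end{equation}
then shows that $V(Y_\gamma)\to\HH^1(G|_\gamma)$ is surjective. Among ordinary fibers, this property of $Y_\gamma$ is open. Hence finitely many additions achieve the following.
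\begin{enumerate}
\item[(a)] For each one-dimensional fiber $\gamma$, there is a union $Y_\gamma\subset Y$ of curves $C_g$, disjoint from $\gamma$, such that $V(Y_\gamma)\to\HH^1(G|_\gamma)$ is surjective.
\end{enumerate}
Next, add two disjoint unions of type $Y_\emptyset$. Either of them can cancel the obstruction in $\HH^2(G)$ to realizing a polar part on the rest of $Y$. We obtain:
\begin{enumerate}
\item[(b)] $V(Y)\to P(C)$ is surjective for $C=Z$ and for each $C=C_g\subset Y$.
\end{enumerate}
Finally, effective divisors of bounded degree on $X$ form a bounded family, and a general $\pi(C_g)$ is not contained in a given one. By noetherian induction, further additions give:
\begin{enumerate}
\item[(c)] no effective divisor on $X$ of $h$-degree at most $Lh^2-\mu_0$ contains $\pi(Y)$.
\end{enumerate}
These three properties persist when more curves $C_g$ are added.

\smallskip
\emph{Step 2: the bundle.} Let $\xi\in V(Y)$ be general. By (b) and (A3), its symbol vanishes nowhere. So Lemma \ref{lem:ferrand} provides a bundle $\cG=\cG_\xi$ with determinant $K-\delta h$. We claim that $\HH^1(\cG|_\gamma)=0$ for every one-dimensional fiber $\gamma$. If $\gamma$ misses $Y$, then $\cG|_\gamma$ is the extension of $L|_\gamma$ by $L'|_\gamma$ with class $\xi|_\gamma$. There are three cases.

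\begin{itemize}
\item \emph{$\gamma$ is special.} Let $\cG_0$ be a bundle as in Lemma \ref{lem:descent}, fixed before $m$ and $n$. By Lemma \ref{lem:model}(3), $-L'$ has large degree on every component of $\gamma$. So $\cG_0(-L')|_\gamma$ is globally generated and has a nowhere vanishing section. Thus some extension of $L|_\gamma$ by $L'|_\gamma$ has no $\HH^1$. By (a), the same holds for $\cG|_\gamma$. There are only finitely many such fibers.

\item \emph{$\gamma$ is ordinary and misses $Y$.} Put $l=L\gamma>0$. An extension of $\cO_{\bP^1}(l)$ by $\cO_{\bP^1}(-l-1)$ has nonzero $\HH^1$ exactly when its $l\times(l+1)$ Hankel matrix has rank less than $l$. This happens in codimension 2. The fibers move in one-dimensional families, so by (a) a general $\xi$ avoids this locus for all of them.

\item \emph{$\gamma$ is ordinary and meets $Y$.} There are finitely many such fibers. By (b) and (A3), the symbol takes a general value at each point of $Y\cap\gamma$. The local equations of $W$ then show that $W\cap\gamma=Y\cap\gamma$ as schemes. Call this divisor $A$. The bundle $\cG|_\gamma$ is an extension of $L|_\gamma(-A)\simeq\cO_{\bP^1}(l)$ by $L'|_\gamma(A)\simeq\cO_{\bP^1}(-l-1)$, and $l\ge0$ by (A2). Adding $\xi'\in V(Y_\gamma)$ to $\xi$ reglues $\cG$ near $\gamma$ by unipotent automorphisms. It changes the class of the above extension by the image of $\xi'|_\gamma$ under the surjection $\HH^1(G|_\gamma)\to\HH^1(G|_\gamma(2A))$. By (a) the extension is therefore general, and $\cG|_\gamma\simeq\cO_{\bP^1}\oplus\cO_{\bP^1}(-1)$.
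\end{itemize}

By Lemma \ref{lem:descent}, $\cF=R\pi_*\cG$ is a rank 2 bundle on $X$ with determinant $K_X-\delta h$. We set $\cE=\cF(2h)$.

\smallskip
\emph{Step 3: the vanishing of $\HH^1(\cF)$.} Let $\cA=\cI_Y(L)$. By Lemma \ref{lem:ferrand}, $\HH^i(\cF)$ is dual to $\HH^{3-i}(\cA(\delta h))$. If $\delta=0$, then $\cF$ is acyclic. Suppose that $\delta=1$. The group $\HH^3(\cA(-h))$ is dual to $\HH^0(K-L+h)$, which vanishes by \eqref{eq:slope}. Also $\HH^2(\cA)=0$. The Koszul complex of four sections of $\cO_X(h)$ without common zeros now gives $\HH^2(\cA(h))=0$. In both cases $\HH^1(\cE(-2h))=0$.

\smallskip
\emph{Step 4: stability.} Let $N\to\cF$ be a nonzero map from a line bundle with $Nh^2\ge\mu_0$. By \eqref{eq:slope}, the induced map $\pi^*N\to\cG$ does not factor through $L'$. So \eqref{eq:serre} gives an effective divisor in $|L-\pi^*N|$ containing $Y$. Its push-forward to $X$ contains $\pi(Y)$ by (A1), and this contradicts (c). Hence there is no such map. It follows that $\cF$ is $\mu$-stable and that $\HH^0(\cE(-h))=\HH^0(\cF(h))=0$. Therefore $\cE$ is an orientable $h$-instanton bundle with defect $\delta$.

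\smallskip
\emph{Step 5: the charge.} By Serre duality $\HH^3(\cF(h))=0$, so the charge is at least $-\chi(\cG(h))$. By \eqref{eq:serre}, each additional curve $C=C_g$ increases this number by
$$\chi\big(\cO_C(L+h)\big)+\chi\big(\omega_C(-L+(1-\delta)h)\big)=(2-\delta)\,hC>0.$$
So the charge can be made arbitrarily large.
\end{proof}

In terms of curves, Main Theorem 1 says that large adjoint embeddings of $X$ contain linearly normal half-canonical curves which span the ambient space.

\begin{corollary}
For $l\gg0$, there is a smooth connected curve $C\subset X$ such that $\vartheta=\cO_C(K_X+lh)$ is a theta characteristic and the restriction $\HH^0(X,K_X+lh)\to\HH^0(C,\vartheta)$ is an isomorphism.
\end{corollary}

\begin{proof}
Take $\cF$ as in \eqref{eq:intro}, and let $C$ be the zero locus of a general section of $\cF(lh)$. It is smooth and connected, and $\omega_C\simeq\vartheta^{\otimes2}$ by adjunction. The sequence
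$$0\to\cO_X(-lh)\to\cF\to\cI_C(K_X+lh)\to0$$
shows that $\cI_C(K_X+lh)$ has no $\HH^0$ and no $\HH^1$.
\end{proof}

The construction leaves several natural questions unanswered.

\begin{problem}
Our charges are very large, and the proof gives no explicit value. Bound the least charge of a rank 2 orientable $h$-instanton bundle in terms of the numerical invariants of $(X,h)$. The case of a general hypersurface in $\bP^4$ is already of interest.
\end{problem}

\begin{problem}
Does every smooth polarized threefold carry $\mu$-stable $h$-instanton bundles of every even rank?
\end{problem}

\end{document}
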